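\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hc}{\mathtt{H}_{\mathrm c}}
\newcommand{\Lloc}{L^2_{\mathrm{loc}}}
\newcommand{\ini}{_{\mathrm{in}}}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}
\newcommand{\epf}{\hspace*{\fill}{\bf\small Q.E.D.}\par\medskip}

\title{\bf Resonance Dominated and Radiation Dominated Solutions
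of Nonlinear Schr\"odinger Equations:\\[2mm]
\large A Proof without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the weakly coupled cubic Schr\"odinger equation in $\R^3$ with a
potential whose two bound states obey a resonance condition. Tsai and Yau
showed that solutions starting near a nonlinear ground state relax to a
ground state, and they exhibited the two rates $t^{-1/2}$ and $t^{-3/2}$.
We give a short proof, with constants uniform in the coupling. The excited
state is measured by an excess energy, which satisfies a Riccati equation
without any normal form transformation. Both rates then follow from the
dispersive estimate for $-\Delta+V$. One error bound in the original
statement on radiation dominated solutions is false as printed. We show
this and prove corrected versions.
\end{abstract}

\section{Introduction}

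Let $H=-\Delta+V$ be a Schr\"odinger operator on $\R^3$ with exactly two
eigenvalues $e_0<e_1<0$, both simple, and real normalized eigenfunctions
$\phi_0>0$ and $\phi_1$. We are interested in the large time behavior of
\begin{equation}\label{NLS}
 i\partial_t\psi=H\psi+\la|\psi|^2\psi,\qquad \psi(0)=\psi_0,
\end{equation}
for small real $\la\ne0$. The flow preserves the $L^2$ norm and the energy
\[
 \cH(\psi)=\tfrac12(\psi,H\psi)+\tfrac\la4\norm{\psi}_4^4,
 \qquad (f,g)=\int\bar fg\,dx .
\]
A branch of positive solutions $Q=Q_E$ of $HQ+\la Q^3=EQ$, the nonlinear
ground states, bifurcates from $\phi_0$. Let $\mathcal I_\la$ be the set
of $E$ with $1\le\norm{Q_E}_2\le10$. Tsai and Yau \cite{TY} proved that
this family is asymptotically stable and determined how fast solutions
approach it. The purpose of this paper is to give a simpler proof of
their two theorems.

Let $P_d$ be the orthogonal projection onto the span of $\phi_0,\phi_1$
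and let $P_c=1-P_d$. We use the following part of the hypotheses of
\cite{TY}.

\medskip\noindent
{\bf Assumption A1}: Resonance condition. With $\Omega=2e_1-e_0$ and
$G=P_c(\phi_0\phi_1^2)$, we have $\Omega>0$ and
\[
 \gamma:=\Im\big(G,(H-\Omega-i0)^{-1}G\big)>0 .
\]

\noindent
{\bf Assumption A2}: $V$ is real, $|V(x)|\le C\br{x}^{-s}$ for some $s>3$,
and zero is neither an eigenvalue nor a resonance of $H$. Here
$\br{x}=(1+|x|^2)^{1/2}$.

\medskip
The results are stated in the coordinates of \cite{TY}. Fix $Q=Q_E$, put
$R=\partial_EQ_E$, and let $\Pi$ be the orthogonal projection onto
$Q^\perp$. The linearized operator is the real-linear map
\[
 \cL h=-i\,\Pi\big[(H-E+2\la Q^2)h+\la Q^2\bar h\big],\qquad h\in Q^\perp .
\]
Its excited state is given by real functions $u,v=\phi_1+O(\la)$ in
$Q^\perp$ with $\cL u=-i\ka v$, $\cL(iv)=\ka u$ and $(u,v)=1$; they are
constructed in Section 2. The complementary invariant subspace is
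\[
 \Hc(\cL)=\{h\in Q^\perp:\ (v,\Re h)=(u,\Im h)=0\}.
\]
If $(Q,\psi)\neq0$, set $\Theta=\arg(Q,\psi)$. There is then a unique
decomposition
\begin{equation}\label{dec}
 \psi=[Q+aR+h]\,e^{i\Theta},\qquad a\in\R,\quad h=\zeta+\eta,\quad
 \zeta\in\R u+i\R v,\quad\eta\in\Hc(\cL).
\end{equation}
We write $Y=H^1\cap L^1$, $\norm{f}_{\Lloc}=\norm{\br{x}^{-2}f}_2$, and
\[
 \{t\}=\e^{-2}+2\Gamma t,\qquad \Gamma=2\gamma\la^2n^2,\qquad
 \nu=|\la|^{1/4}+\e^{1/2},
\]
where $n$ is the $L^2$ norm of the ground state appearing in the initial
data. The decay estimates to be proved, for all $t\ge0$, are
\begin{equation}\label{upper}
\begin{gathered}
 |a(t)|\le C|\la|\{t\}^{-1},\qquad
 \norm{\zeta(t)}_2\le(1+C\nu)\{t\}^{-1/2},\qquad
 \lim_{t\to\infty}\Theta(t)/t=-E,\\
 \norm{\eta(t)}_4\le C\{t\}^{-3/4},\qquad
 \norm{\eta(t)}_{\Lloc}\le C\{t\}^{-1}+C\e^{3/2}\br{t}^{-3/2},
\end{gathered}
\end{equation}
and, for resonance dominated solutions, the lower bound
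\begin{equation}\label{lower}
 \norm{\zeta(t)}_2\ge(1-C\nu)\{t\}^{-1/2}.
\end{equation}
In both theorems $A\ge1$ is arbitrary, the positive constants
$\la_0,\e_0,C$ depend only on $V$ and $A$, and $0<|\la|\le\la_0$. They are
chosen so that $C\nu\le1/2$.

\begin{theorem}\label{T1}
Let $E\in\mathcal I_\la$ and $Q=Q_E$.

$(1)$ {\bf [Resonance dominated solutions]}\quad
Let $h_0=\alpha_0u+i\beta_0v+\eta_0$ with $\alpha_0,\beta_0\in\R$,
$\eta_0\in\Hc(\cL)$ and
\[
 0<\e=|\alpha_0+i\beta_0|\le\e_0,\qquad\norm{\eta_0}_Y\le A\e^{3/2}.
\]
For some real $a_0$ with $|a_0|\le C|\la|\e^2$, the solution with data
$\psi_0=Q+a_0R+h_0$ satisfies \eqref{upper} and \eqref{lower} relative
to $Q$.

$(2)$ {\bf [Radiation dominated solutions]}\quad
Let $\delta=\norm{\chi_\infty}_Y\le\e_0$. Equation \eqref{NLS} has a
solution $\psi=[Q+a(t)R]e^{i\Theta(t)}+\chi(t)$, with $\chi(t)\perp Q$,
such that for $t\ge0$
\begin{equation}\label{rad}
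\begin{gathered}
 |a(t)|\le C|\la|\delta\br{t}^{-2},\qquad
 \norm{\chi(t)}_{\Lloc}\le C\delta\br{t}^{-3/2},\\
 \norm{\chi(t)-e^{it\Delta}\chi_\infty}_2\le C\delta\br{t}^{-1}.
\end{gathered}
\end{equation}
In addition, for some $h_\infty\in\Hc(\cL)$,
\begin{equation}\label{radlin}
 \norm{\chi(t)-e^{-iEt}e^{t\cL}h_\infty}_2\le C\br{t}^{-13/8}=o(t^{-3/2}).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $E\ini\in\mathcal I_\la$, let $u,v$ belong to $Q\ini=Q_{E\ini}$, and let
\[
 \psi_0=Q\ini+\alpha_0u+i\beta_0v+f_0,\qquad
 |\alpha_0+i\beta_0|\le\e,\qquad\norm{f_0}_Y\le A\e^{3/2},
\]
where $\alpha_0,\beta_0\in\R$ and $0<\e\le\e_0$.

$(1)$ There is an $E_\infty$ such that \eqref{upper} holds relative to
$Q_{E_\infty}$. For every $t\ge0$ the equation
\begin{equation}\label{Et}
 \big(\psi(t)-Q_{E(t)}e^{i\vartheta(t)},\,Q_{E(t)}\big)=0
\end{equation}
has a solution $(E(t),\vartheta(t))$ with
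$|E(t)-E_\infty|\le C|\la|\{t\}^{-1}$.

$(2)$ If $|\alpha_0+i\beta_0|=\e$, then \eqref{lower} also holds relative
to $Q_{E_\infty}$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{TY}. The two parts of the latter
correspond to $\alpha_0=\beta_0=0$ and to $f_0=a\ini R\ini+\eta\ini$. The
data there lie in the smaller space $H^2\cap W^{2,1}$. For fixed $\la$ we
have $\{t\}\sim\e^{-2}+t$, which gives the bounds that \cite{TY} writes in
terms of $\e^{-2}+t$ or $t$. One bound for $\zeta$ is printed there with no
constant; its proof gives a factor close to $1$, as ours does.

\medskip\noindent
{\bf A correction.} Theorem 1.1(2) of \cite{TY} asserts the rate
$o(t^{-3/2})$ for $\norm{\chi-e^{it\Delta}\chi_\infty}_2$. The argument in
\cite[Section 10]{TY} shows only that this norm tends to zero; the fast
rate obtained there concerns the linearized flow. The printed assertion is
false when $\int\chi_\infty\ne0$, by Lemma \ref{false} below. In its place
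we prove the rate $t^{-1}$ for the free wave, and the rate $o(t^{-3/2})$
for the linearized wave with the same free asymptote. Tsai and Yau also use
the linearized wave in their later paper \cite{TY3}.

\medskip
The damping of a discrete mode by resonance with the continuum goes back to
Sigal \cite{S}, Buslaev and Perelman \cite{BP}, and Soffer and Weinstein
\cite{SW2}. Decay rates for equations like \eqref{NLS} were obtained in
\cite{TY} and extended in \cite{TY2,T,SW3,GSi,GW}; see \cite{AS} for
another treatment of the Klein--Gordon case. To our knowledge, all proofs
of the rate for \eqref{NLS} remove the oscillating terms of the amplitude
equations order by order, and use decay estimates for singular operators
such as $e^{-itH}(H-\Omega-i0)^{-1}P_c$. In \cite{TY} this requires wave
operator bounds and a Mourre estimate for a self-adjoint form of $\cL$, an
expansion of $a(t)$ to fourth order, and an induction in which the ground
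state is repeatedly chosen anew. None of these steps occurs below.

The closest work in method is that of Cuccagna and Maeda
\cite{CM1,CM2,CM3}. They replace normal forms by a \emph{refined profile}
and extract the damping from the energy of the profile. Their theorems
concern $H^1$ data and give no rates. Our profile is a simple case of
theirs, and the idea of differentiating its energy is also theirs.
Perturbation around $e^{-itH}$ comes from \cite{SW1}, and its combination
with symplectic orthogonality from \cite{GNT}. The weight $\{t\}$ and the
use of an $L^4$ norm together with a local norm are taken from \cite{TY}.

What we add is a way to obtain sharp pointwise rates from these
ingredients. Let $z$ be the amplitude of the excited state. In place of
$|z|^2$ we follow the normalized excess $J$ of the energy of the profile
over that of the ground state \emph{of the same mass}. This is the Lyapunov
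function of orbital stability \cite{W}, restricted to the profile. It
agrees with $|z|^2$ up to a factor $1+O(\la)$, and the finite dimensional
part of the flow conserves it exactly. Hence the terms which a normal form
is designed to remove never appear in $\dot J$, and the leading term is one
inner product with the dispersive wave. We evaluate that term by freezing a
slowly varying amplitude in Duhamel's formula, as in the Markov
approximation of weak coupling theory \cite{D}. The outcome is
$\dot J\approx-2\Gamma J^2$, which gives the upper and the lower bound
together. The number $a_0$ is found by the intermediate value theorem.
Radiation dominated solutions come from the same equations, solved backward
in time, by a compactness argument of the kind used in \cite{M}.

Section 2 sets up the equations and Section 3 estimates the dispersive
wave. Section 4 treats the mass and the excited state. The theorems are
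deduced in Sections 5 and 6. No result of \cite{TY} or of the other
stability papers above is used in the proofs.

\section{The set-up}

Constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $V$ and $A$,
and \emph{inside such bounds $\la$ stands for $|\la|$}. Let
$\br{f,g}=\Re(f,g)$. We regard $\Cx^2$ as a real vector space and write $D$
for real derivatives. Equation \eqref{NLS} reads $i\psi_t=\cH'(\psi)$, and
the operator
\[
 \cH''(\psi)f=Hf+2\la|\psi|^2f+\la\psi^2\bar f
\]
is symmetric for $\br{\cdot,\cdot}$. Besides $Y$ we use
\[
 \cB=\{f:\br{x}^2f\in H^2\},\qquad Z=L^1\cap L^{4/3},\qquad
 \norm{f}_*=\norm{f}_{L^4+L^\infty}.
\]
The space $\cB$ is an algebra contained in $Y\cap L^\infty$, and
$O_\cB(d)$ denotes a function of $\cB$-norm $O(d)$. The norm
$\norm{\cdot}_*$ plays the role of a local norm. Indeed, by H\"older's
inequality, $\norm{f}_{\Lloc}\lesssim\norm{f}_*\le\norm{f}_4$ and
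\begin{equation}\label{holder}
 |(g,f)|\le\norm{g}_Z\norm{f}_*,\qquad
 \int|g||f|^p\lesssim\norm{g}_{L^1\cap L^\infty}\norm{f}_*^p\quad(1\le p\le4).
\end{equation}

We use the standard Cauchy theory \cite[Chapter 4]{C}. Equation \eqref{NLS}
is locally well posed in $H^1$, with solutions in $C(H^1)\cap C^1(H^{-1})$
that conserve mass and energy, and uniqueness holds in $L^\infty(H^1)$. If
at some time $\psi$ is within $H^1$-distance $1$ of
$\{y\phi_0:|y|\le10\}$, the conservation laws give
$\norm{\psi(t)}_{H^1}^2\lesssim1+\la\norm{\psi(t)}_{H^1}^4$. By continuity,
for small $\la$ the solution is global and
\begin{equation}\label{adm}
 \norm{\psi(t)}_2\le11,\qquad\norm{\psi(t)}_{H^1}\lesssim1\qquad(t\in\R).
\end{equation}
All the solutions we construct or estimate satisfy \eqref{adm}.

\subsection{Ground states and their excited states}

For small real $\mu$ we look for real $q,p,r\in\cB$ and real numbers
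$e,\ka$ with
\begin{equation}\label{ell}
\begin{aligned}
 (H-e+\mu q^2)\,q&=0, &\qquad \norm{q}_2^2&=1,\\
 (H-e-\ka+2\mu q^2)\,p+\mu^2q^2r&=0, & \norm{p}_2^2-\mu^2\norm{r}_2^2&=1,\\
 (H-e+\ka+2\mu q^2)\,r+q^2p&=0 .
\end{aligned}
\end{equation}
At $\mu=0$ a solution is $q=\phi_0$, $e=e_0$, $p=\phi_1$,
$\ka=\ka_0:=e_1-e_0$, $r=-(H-e_0+\ka_0)^{-1}\phi_0^2\phi_1$. For $s<0$ the
map $H-s:\cB\to\br{x}^{-2}L^2$ is a compact perturbation of the isomorphism
$-\Delta-s$. The derivative of \eqref{ell} at this solution is block
triangular. Its diagonal blocks are invertible by the Fredholm alternative,
because $e_0,e_1$ are simple and $e_0-\ka_0$ lies below the spectrum. The
implicit function theorem gives a solution depending smoothly on $\mu$,
with $e'(0)=\int\phi_0^4>0$.

The ground state of norm $n$ is $Q=nq(\mu)$, with $\mu=\la n^2$ and
$E=e(\mu)$. For $\frac12\le n\le11$ we have $|dE/dn|\sim\la$ and
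$(Q,\partial_nQ)=n$, so
\begin{equation}\label{Rsize}
 \norm{R}_\cB\sim|(Q,R)|\sim\la^{-1}.
\end{equation}
Put $u=p+\mu r$ and $\tilde v=p-\mu r$. By \eqref{ell},
\[
 (H-E+3\la Q^2)u=\ka\tilde v,\qquad(H-E+\la Q^2)\tilde v=\ka u,\qquad
 (u,\tilde v)=1 .
\]
The second equation shows that $u\perp Q$. Thus $u$ and $v=\Pi\tilde v$ are
the functions of Section 1, and $\tilde v=v+c_*Q$ with a real
$c_*=O(\la)$.

\subsection{The profile and its excess energy}

For $w=(y,z)\in\Cx^2$ with $|w|\le12$, define
\begin{equation}\label{Phi}
 \Phi(w)=yq+zp+\la y^2\bar z\,r-2\la y|z|^2(H-e_0)^{-1}G,
 \qquad b(w)=\bar yz^2 .
\end{equation}
Here $q,p,r$, and also $e,\ka$ below, are evaluated at $\mu=\la|y|^2$, and
the inverse is taken on the range of $P_c$. The map $\Phi$ is smooth in
$(\la,w)$ with values in $\cB$, and equals $y\phi_0+z\phi_1$ at $\la=0$.
In particular $D^2\Phi=O(\la)$, and the antisymmetric form
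\[
 \om(c,c')=\br{iD\Phi\,c,\,D\Phi\,c'}
 =\Re(\overline{ic}\cdot c')+O(\la|c||c'|),\qquad c,c'\in\Cx^2,
\]
is uniformly nondegenerate. We have $\Phi(e^{i\theta}w)=e^{i\theta}\Phi(w)$,
hence $D\Phi(iw)=i\Phi$. If $w=e^{i\theta}(|y|,\alpha+i\beta)$, then
\begin{equation}\label{Phi1}
 \Phi(w)=e^{i\theta}\big(|y|q+\alpha u+i\beta\tilde v\big)+O_\cB(|z|^2).
\end{equation}

\begin{lemma}\label{Lprofile}
There are unique $X(w)\in\Cx^2$ and $N(w)\in\cB$, smooth in $w$, with
\begin{equation}\label{split}
 \cH'(\Phi)=iD\Phi\,X+N,\qquad\br{N,D\Phi\,c}=0\quad\text{for all }c\in\Cx^2 .
\end{equation}
With $X_0=(-iey,\,-i(e+\ka)z)$ and $N_1=N-\la bG$, they satisfy
\begin{equation}\label{XN}
 |X-X_0|\lesssim\la|z|^2,\qquad
 \norm{N_1}_\cB+|z|\,\norm{DN_1}_\cB\lesssim\la(\la+|z|)|z|^2 .
\end{equation}
Moreover $DN(iw)=iN$.
\end{lemma}

\pf The field $X_0$ preserves $|y|$, so $iD\Phi\,X_0$ is obtained by
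multiplying the four terms of $\Phi$ by $e$, $e+\ka$, $e-\ka$ and $e$.
Consider $N_0=\cH'(\Phi)-iD\Phi\,X_0$ as a polynomial in $z,\bar z$. The
coefficients of $1$, $z$ and $\bar z$ are the left sides of the three
elliptic equations \eqref{ell}, multiplied by $y$, $1$ and $\la y^2$. They
therefore vanish. Every other coefficient is $\la$ times a smooth
$\cB$-valued function of $(\la,y)$. At $\la=0$ the quadratic part of
$N_0/\la$ is
\[
 (\bar yz^2+2y|z|^2)\,\phi_0\phi_1^2-2y|z|^2G,
\]
and $P_c$ maps this to $bG$.

Given $f\in\cB$, define $c_f\in\Cx^2$ by
$\om(c_f,\cdot)=\br{f,D\Phi\,\cdot}$ and put $P(w)f=f-iD\Phi\,c_f$. The
operator $P(w)$ is smooth in $(\la,w)$ and equals $P_c$ at $\la=0$.
Condition \eqref{split} says exactly that $X=X_0+c_{N_0}$ and $N=P(w)N_0$.
This gives \eqref{XN}. Uniqueness implies
$N(e^{i\theta}w)=e^{i\theta}N(w)$, whence the last claim. \epf

Let $\cE(m)=\cH(\sqrt m\,q(\la m))$ be the energy of the ground state of
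mass $m$. The ground state equation gives $\cE'(m)=\frac12e(\la m)$. The
mass and the excess energy of the profile are
\begin{equation}\label{J}
 m(w)=\norm{\Phi(w)}_2^2,\qquad
 J(w)=\frac2{\ka_0}\Big[\cH(\Phi(w))-\cE(m(w))\Big].
\end{equation}

\begin{lemma}\label{LJ}
We have $Dm=\om(-2iw,\cdot)$ and $DJ=\om(X_J,\cdot)$, where
$X_J=(0,-2iz)+O(\la|z|)$. Furthermore
\begin{equation}\label{mJ}
 Dm\,X=DJ\,X=0,\qquad m=|y|^2+O(|z|^2),\qquad J=(1+O(\la))\,|z|^2 .
\end{equation}
\end{lemma}

\pf The expansion of $m$ follows from \eqref{Phi1} and $u\perp q$. Since
$\Phi=iD\Phi(-iw)$, we have $Dm\,c=2\br{\Phi,D\Phi\,c}=\om(-2iw,c)$. By
\eqref{split}, $D(\cH\circ\Phi)\,c=\om(X,c)$. Hence $DJ=\om(X_J,\cdot)$
with
\[
 X_J=\frac2{\ka_0}\big(X+ie(\la m)\,w\big)=(0,-2iz)+O(\la|z|),
\]
by \eqref{XN} and the expansion of $m$. Gauge invariance of $\cH\circ\Phi$
means that $\om(X,iw)=0$. Together with $\om(X,X)=0$ this gives
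$Dm\,X=DJ\,X=0$. Finally, $J(y,0)=0$ and
$\frac d{ds}J(y,sz)=2s|z|^2(1+O(\la))$ for $0\le s\le1$. \epf

\subsection{The equations of motion}

For $\norm{\psi}_2\le11$ we determine $w=w(\psi)$ and $\xi$ by
\begin{equation}\label{orth}
 \psi=\Phi(w)+\xi,\qquad\br{i\xi,D\Phi(w)\,c}=0\quad\text{for all }c\in\Cx^2 .
\end{equation}
This condition has the form
$w=((\phi_0,\psi),(\phi_1,\psi))+\la f(w,\psi)$. Here $f$ is smooth in $w$,
and depends affinely on $\psi$ through inner products with functions
bounded in $\cB$. The right side is thus a contraction of the ball
$|w|\le12$. So $w(\psi)$ exists, is unique, is continuous under weak $L^2$
convergence, and satisfies
\begin{equation}\label{lip}
 |w(\psi)-w(\psi')|\lesssim\norm{\psi-\psi'}_*,\qquad w(\Phi(w'))=w' .
\end{equation}
Along a solution, $w(t)$ is $C^1$ by the implicit function theorem.
Throughout we write
\[
 \ell=\norm{\xi}_* .
\]
Taking $c=iw$ in \eqref{orth} gives $\br{\xi,\Phi}=0$. Since
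$D\Phi\,c=c_1\phi_0+c_2\phi_1+O_\cB(\la|c|)$, condition \eqref{orth} also
gives $\norm{P_d\xi}_\cB\lesssim\la\ell$. Therefore
\begin{equation}\label{Pc}
 \ell\lesssim\norm{P_c\xi}_*,\qquad\norm{\xi}_4\lesssim\norm{P_c\xi}_4 .
\end{equation}

\begin{lemma}\label{Leq}
For any solution satisfying \eqref{adm} we have $i\xi_t=H\xi+F$, and
\begin{align}
 \norm{F-\la bG}_Z&\lesssim\la(\la+|z|)|z|^2+\la\ell+\la\norm{\xi}_4^2,\label{F}\\
 |\dot w-X_0|&\lesssim\la(|z|^2+\ell^2),\label{wdot}\\
 |\dot m|&\lesssim\la(|z|^2\ell+\ell^2),\label{mdot}\\
 |\dot J-4\la\br{\xi,ibG}|&\lesssim\la(\la+|z|)|z|^2\ell+\la|z|\ell^2 .\label{Jdot}
\end{align}
\end{lemma}

\pf Put $M=\dot w-X$. By \eqref{NLS} and \eqref{split},
\begin{equation}\label{xi}
 i\xi_t+iD\Phi\,M=N+\cH''(\Phi)\xi+F_2,\qquad
 F_2=\la\big(2\Phi|\xi|^2+\bar\Phi\xi^2+|\xi|^2\xi\big).
\end{equation}
We pair this with $D\Phi\,c$ for a fixed $c$. Differentiating \eqref{orth}
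in $t$ gives
\[
 \br{i\xi_t,D\Phi\,c}=-\br{i\xi,D^2\Phi(\dot w,c)}.
\]
Differentiating \eqref{split} in $w$, and using \eqref{orth} to drop the
term $iD\Phi\,DX\,c$, gives
\[
 \br{\cH''(\Phi)\xi,D\Phi\,c}=\br{\xi,\cH''(\Phi)D\Phi\,c}
 =-\br{i\xi,D^2\Phi(X,c)}+\br{\xi,DN\,c}.
\]
Since $\br{N,D\Phi\,c}=0$, we arrive at
\[
 \om(M,c)=\br{\xi,DN\,c}+\br{i\xi,D^2\Phi(M,c)}+\br{F_2,D\Phi\,c}.
\]
Note that $\ell\lesssim\norm{\xi}_{H^1}\lesssim1$. By \eqref{XN} and
\eqref{holder}, for $|c|=1$ the terms on the right are $O(\la|z|\ell)$,
$O(\la\ell|M|)$ and $O(\la\ell^2)$. As $\om$ is nondegenerate,
\begin{equation}\label{M}
 |M|\lesssim\la(|z|\ell+\ell^2),\qquad
 \om(c,M)=-\br{\xi,DN\,c}+O(\la\ell^2|c|).
\end{equation}
The first bound and \eqref{XN} give \eqref{wdot}. By Lemma \ref{LJ},
$\dot m=\om(-2iw,M)$ and $\dot J=\om(X_J,M)$. So \eqref{mdot} and
\eqref{Jdot} follow from \eqref{M} and
\[
 DN(-2iw)=-2iN=O_\cB(\la|z|^2),\qquad
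 DN\,X_J=-4i\la bG+O_\cB\big(\la(\la+|z|)|z|^2\big).
\]
Finally, $F=N-iD\Phi\,M+\la(|\psi|^2\psi-|\Phi|^2\Phi)$. The last bracket
is pointwise $O(|\Phi|^2|\xi|+|\xi|^3)$. Now \eqref{F} follows from
$\norm{\Phi^2\xi}_Z\lesssim\ell$ and
$\norm{\xi^3}_Z\le(\norm{\xi}_2+\norm{\xi}_4)\norm{\xi}_4^2$. \epf

\section{Estimates of the dispersive wave}

\subsection{Linear estimates}

Let $U(t)=e^{-itH}P_c$. Under Assumption A2 one has
\begin{equation}\label{disp}
 \norm{U(t)f}_\infty\lesssim|t|^{-3/2}\norm{f}_1 ;
\end{equation}
see \cite[Theorem 2]{GS}, or \cite{Ya} for the potentials of \cite{TY}.
Interpolation with the $L^2$ bound gives
$\norm{U(t)f}_4\lesssim|t|^{-3/4}\norm{f}_{4/3}$. Also, $U(t)$ is uniformly
bounded on $H^1\subset L^4$. With the \emph{integrable} kernel
$k(t)=\min(|t|^{-3/4},|t|^{-3/2})$ we obtain
\begin{equation}\label{lin}
\begin{aligned}
 \norm{U(t)f}_*&\lesssim k(t)\norm{f}_Z, &\qquad
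 \norm{U(t)f}_4&\lesssim|t|^{-3/4}\norm{f}_Z,\\
 \norm{U(t)f}_*&\lesssim\br{t}^{-3/2}\norm{f}_Y, &
 \norm{U(t)f}_4&\lesssim\br{t}^{-3/4}\norm{f}_Y .
\end{aligned}
\end{equation}
The free group $e^{it\Delta}$ obeys the same bounds.

\begin{lemma}\label{Lduh}
For $F$ continuous with values in $Z\cap L^2$, a compact interval $I$, and
$t>0$,
\begin{align}
 \Big\Vert\int_IU(t-s)F(s)\,ds\Big\Vert_2
 &\lesssim\Big(\int_I\norm{F(s)}_Z^2\,ds\Big)^{1/2},\label{L2}\\
 \Big\Vert\int_0^{t/2}U(t-s)F(s)\,ds\Big\Vert_4
 &\lesssim\Big(\frac1t\int_0^{t/2}\norm{F(s)}_Z^{4/3}\,ds\Big)^{3/4}.\label{L4}
\end{align}
\end{lemma}

\pf The square of the left side of \eqref{L2} equals
\[
 \iint\big(F(s),U(s-s')F(s')\big)\,ds\,ds'
 \lesssim\iint k(s-s')\norm{F(s)}_Z\norm{F(s')}_Z\,ds\,ds',
\]
and Young's inequality applies. For \eqref{L4}, write
$F(s)=\norm{F(s)}_ZF_1(s)$ with $\norm{F_1(s)}_Z\le1$. Consider the map
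$g\mapsto\int_0^{t/2}g(s)U(t-s)F_1(s)\,ds$ on scalar functions. Its norm is
$O(1)$ from $L^2$ to $L^2$ by the computation just made, and $O(t^{-3/2})$
from $L^1$ to $L^\infty$ by \eqref{disp}. By the Riesz--Thorin theorem its
norm from $L^{4/3}$ to $L^4$ is $O(t^{-3/4})$. \epf

The expected sizes of $|z|$ and of $\ell$ are
\[
 \rho(t)=\{t\}^{-1/2},\qquad
 \sigma(t)=|\la|\rho(t)^2+\e^{3/2}\br{t}^{-3/2}.
\]
We have $\Gamma\sim\la^2$ and may assume $2\Gamma\e^2\le1$. Then
$(1+t)\rho^2$ is nondecreasing, and
\begin{equation}\label{rho}
 \e^2\br{t}^{-1}\lesssim\rho^2\le\e^2,\qquad\sigma\lesssim\rho^{3/2},\qquad
 2\Gamma\int_t^\infty\rho^4\,ds=\rho(t)^2 .
\end{equation}
We shall also use, for $t\ge0$,
\begin{equation}\label{conv}
 \int_0^\infty k(t-s)\br{s}^{-3/2}ds\lesssim\br{t}^{-3/2},\qquad
 \int_0^t\br{t-s}^{1/4}k(t-s)\rho(s)^2ds\lesssim\rho(t)^2 .
\end{equation}
Indeed, both kernels are integrable, and if $s\ge t/2$ or $t\le1$ the
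weight at $s$ is at most a constant times the weight at $t$. If $s<t/2$ and
$t>1$, use $k(t-s)\lesssim t^{-3/2}$ and
$\rho(s)^2\le\rho(t)^2(1+t)/(1+s)$.

\subsection{The main estimate}

Let $\psi_0$ be as in Theorem \ref{T2}, and put $n=\norm{Q\ini}_2$ and
$z_0=\alpha_0+i\beta_0$. From \eqref{Phi1} and $v=\tilde v-c_*Q\ini$ we get
$\psi_0=\Phi(e^{-ic_*\beta_0}(n,z_0))+f_0+O_\cB(\e^2)$. So by \eqref{lip},
\begin{equation}\label{init}
 \big||y(0)|-n\big|+\big||z(0)|-|z_0|\big|+\norm{\xi(0)}_Y\lesssim\e^{3/2}.
\end{equation}

\begin{theorem}\label{Tmain}
For these data and all $t'\ge t\ge0$,
\[
 |z|\le(1+C\nu)\rho,\qquad\ell\lesssim\sigma,\qquad
 \norm{\xi}_4\lesssim\rho^{3/2},\qquad|m(t')-m(t)|\lesssim\rho(t)^2 .
\]
If $|z_0|=\e$, then also $|z|\ge(1-C\nu)\rho$.
\end{theorem}

It suffices to prove these bounds on any interval $[0,T]$ on which
\begin{equation}\label{boot}
 |z|\le2\rho,\qquad\norm{\xi}_4\le\rho ,
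\end{equation}
with constants independent of $T$. For \eqref{boot} holds strictly at
$t=0$, and the conclusions improve it strictly when $\la_0,\e_0$ are small;
by continuity it then holds for all time. We assume \eqref{boot} until the
end of Section 4. The theorem is the combination of Lemmas \ref{Lxi},
\ref{Lmass} and \ref{Lz}.

\begin{lemma}\label{Lxi}
On $[0,T]$ we have $\ell\lesssim\sigma$, $\norm{\xi}_4\lesssim\rho^{3/2}$
and $\norm{F-\la bG}_Z\lesssim\nu\sigma$.
\end{lemma}

\pf By \eqref{F} and \eqref{boot}, $\norm{F}_Z\lesssim\la\rho^2+\la\ell$.
Insert this into
\begin{equation}\label{duh}
 P_c\xi(t)=U(t)\xi(0)-i\int_0^tU(t-s)F(s)\,ds .
\end{equation}
By \eqref{Pc}, \eqref{lin} and \eqref{conv}, the finite number
$S=\sup_{[0,T]}\ell/\sigma$ satisfies $S\lesssim1+\la S$. Hence
$\ell\lesssim\sigma$ and $\norm{F}_Z\lesssim\sigma$.

For the $L^4$ norm, split the integral in \eqref{duh} at $t/2$. Then
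\eqref{L4} and \eqref{lin} give
\[
 \norm{\xi(t)}_4\lesssim\e^{3/2}\br{t}^{-3/4}
 +\Big(\frac1t\int_0^t\sigma^{4/3}ds\Big)^{3/4}+t^{1/4}\sigma(t).
\]
The first and last terms are $O(\rho^{3/2})$, by \eqref{rho} and
$\la^2t\rho^2\lesssim1$. So is the middle term, because
\[
 \frac1t\int_0^t\rho^{8/3}ds\lesssim\e^{2/3}\min\Big(\e^2,\frac1{\Gamma t}\Big)
 \lesssim\rho(t)^2,\qquad
 \frac1t\int_0^t\frac{\e^2\,ds}{\br{s}^2}\lesssim\frac{\e^2}{\br{t}}\lesssim\rho(t)^2 .
\]
With these bounds, \eqref{F} becomes
$\norm{F-\la bG}_Z\lesssim\la(\la+\rho)\rho^2+\la\sigma\lesssim\nu\sigma$.
\epf

\section{Change of mass and the excited state equation}

\begin{lemma}\label{Lmass}
For $0\le t\le t'\le T$ we have $|m(t')-m(t)|\lesssim\rho(t)^2$. In
particular $|y|^2=n^2+O(\e^{3/2})$ on $[0,T]$.
\end{lemma}

\pf By \eqref{mdot}, Lemma \ref{Lxi} and \eqref{rho},
\[
 |\dot m|\lesssim\la(\rho^2\sigma+\sigma^2)
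 \lesssim\Gamma\rho^4+\rho^2\br{t}^{-3/2}.
\]
Integrate this using \eqref{rho}. The second claim follows from \eqref{mJ}
and \eqref{init}. \epf

\begin{lemma}\label{Lric}
On $[0,T]$,
\begin{equation}\label{ric}
 |\dot J+2\Gamma J^2|\lesssim\nu\rho^2\big(\Gamma\rho^2+\br{t}^{-3/2}\big).
\end{equation}
\end{lemma}

\pf In view of \eqref{Jdot} we need to compute $(G,\xi)$. Pair \eqref{duh}
with $G=P_cG$. By Lemma \ref{Lxi}, \eqref{lin} and \eqref{conv},
\begin{equation}\label{Gxi}
 (G,\xi(t))=-i\la\int_0^t(G,U(\tau)G)\,b(t-\tau)\,d\tau
 +O\big(\nu\sigma+\e^{3/2}\br{t}^{-3/2}\big),
\end{equation}
and $|(G,U(\tau)G)|\lesssim k(\tau)$. By \eqref{wdot}, the amplitude
$b=\bar yz^2$ satisfies $|\dot b+i\Omega b|\lesssim\la\rho^2$. Also
$|b|\lesssim\rho^2$. Since $\rho$ is decreasing,
\[
 |b(t-\tau)-e^{i\Omega\tau}b(t)|\lesssim\min(1,\la\tau)\,\rho(t-\tau)^2
 \lesssim(\la\tau)^{1/4}\rho(t-\tau)^2 .
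\]
By \eqref{conv}, replacing $b(t-\tau)$ by $e^{i\Omega\tau}b(t)$ in
\eqref{Gxi} produces an error $O(\la^{5/4}\rho^2)=O(\nu\sigma)$. Extending
the integral to $\tau=\infty$ then produces an error of order
\[
 \la\rho^2\br{t}^{-1/2}\lesssim\la^{3/2}\rho^2+\e^2\br{t}^{-3/2}\lesssim\nu\sigma ,
\]
as one sees by separating the cases $|\la|\br{t}\ge1$ and
$|\la|\br{t}<1$. Thus
\[
 (G,\xi)=-i\la\Lambda b+O\big(\nu\sigma+\e^{3/2}\br{t}^{-3/2}\big),
\]
where
\[
 \Lambda=\int_0^\infty e^{i\Omega\tau}(G,U(\tau)G)\,d\tau
 =-i\big(G,(H-\Omega-i0)^{-1}G\big),\qquad\Re\Lambda=\gamma .
\]
Now $\br{\xi,ibG}=\Re[-i\bar b\,(G,\xi)]$. The right side of \eqref{Jdot}
is $O(\nu\la\rho^2\sigma)$, because $\ell\lesssim\sigma\lesssim\nu\rho$.
Consequently
\[
 \dot J=-4\gamma\la^2|y|^2|z|^4
 +O\big(\nu\la^2\rho^4+\nu\rho^2\br{t}^{-3/2}\big).
\]
By \eqref{mJ} and Lemma \ref{Lmass}, the first term on the right is
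$-2\Gamma J^2(1+O(\nu))$. \epf

\begin{lemma}\label{Lz}
On $[0,T]$ we have $|z|\le(1+C\nu)\rho$. If $|z_0|=\e$, then also
$|z|\ge(1-C\nu)\rho$.
\end{lemma}

\pf Let $j=J/\rho^2$. Since $(\rho^{-2})'=2\Gamma$, \eqref{ric} and
\eqref{init} give
\[
 \frac{dj}{dt}=2\Gamma\rho^2\big[j(1-j)+O(\nu)\big]+O\big(\nu\br{t}^{-3/2}\big),
 \qquad j(0)=\e^{-2}|z_0|^2+O(\nu).
\]
For a large constant $C_1$, the square bracket is negative when
$j\ge1+C_1\nu$ and positive when $\frac12\le j\le1-C_1\nu$. The last term
of the differential equation has total integral $O(\nu)$. So $j$ can rise
by at most $O(\nu)$ during a stay in the first region, and can fall by at
most $O(\nu)$ during a stay in the second. Hence $j\le1+C\nu$, and
$j\ge1-C\nu$ if $|z_0|=\e$. The lemma follows from \eqref{mJ}. \epf

This completes the proof of Theorem \ref{Tmain}.

\section{Resonance dominated solutions}

\subsection{Change of coordinates}

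The next lemma converts \eqref{orth} into \eqref{dec} at a fixed time.

\begin{lemma}\label{Lconv}
Let $Q$ be a ground state of norm $n\in[\frac12,11]$. Let $\psi$ be
decomposed as in \eqref{orth}, with $w=e^{i\theta}(|y|,\alpha+i\beta)$.
Assume that $\ell$ and $d=\big||y|-n\big|+|z|^2$ are small. Then
$(Q,\psi)\ne0$, and the decomposition \eqref{dec} satisfies
$|\Theta-\theta|\lesssim|z|+d+\ell$ modulo $2\pi$, and
\begin{gather}
 |a|\lesssim\la(d+\ell^2),\qquad
 h=\alpha u+i\beta v+e^{-i\Theta}\Pi\xi+O_\cB(d+\ell^2),\label{c1}\\
 \zeta=\alpha u+i\beta v+O_\cB(d+\ell),\qquad
 \eta=e^{-i\Theta}\xi+O_\cB(d+\ell).\label{c2}
\end{gather}
\end{lemma}

\pf By \eqref{Phi1},
$\psi=e^{i\theta}(Q+\alpha u+i\beta\tilde v)+\xi+O_\cB(d)$, with
$u,\tilde v$ now belonging to $Q$. Since $\br{\Phi,\xi}=0$,
\[
 \br{e^{i\theta}Q,\xi}=\br{e^{i\theta}Q-\Phi,\xi}=O((|z|+d)\ell)=O(d+\ell^2).
\]
Thus $e^{-i\theta}(Q,\psi)$ has real part $n^2+O(d+\ell^2)$ and imaginary
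part $O(|z|+d+\ell)$. This gives the bound on $\Theta-\theta$, and shows
that $a\,(Q,R)=|(Q,\psi)|-n^2=O(d+\ell^2)$. Now \eqref{c1} follows from
\eqref{Rsize} and $h=e^{-i\Theta}\Pi\psi-a\Pi R$. Finally,
$\zeta=(v,\Re h)u+i(u,\Im h)v$ and $\xi-\Pi\xi=O_\cB(\ell)$ give
\eqref{c2}. \epf

\subsection{Proof of Theorem \ref{T2}}

By Theorem \ref{Tmain}, $m(t)$ has a limit $n_\infty^2$, and by \eqref{mJ},
\begin{equation}\label{ninf}
 |m(t)-n_\infty^2|+\big||y(t)|-n_\infty\big|\lesssim\rho(t)^2 .
\end{equation}
Put $E_\infty=e(\la n_\infty^2)$. Apply Lemma \ref{Lconv} with
$Q=Q_{E_\infty}$, so that $d\lesssim\rho^2$ and
$\ell\lesssim\sigma\lesssim\rho^{3/2}$. Since $u,v=\phi_1+O_\cB(\la)$, we
obtain
\[
 |a|\lesssim\la\rho^2,\qquad\norm{\zeta}_2=|z|+O(\nu\rho),\qquad
 \norm{\eta}_4\lesssim\rho^{3/2},\qquad\norm{\eta}_*\lesssim\rho^2+\sigma .
\]
By \eqref{wdot}, $\theta=\arg y$ satisfies
$\dot\theta=-E_\infty+O(\la\rho^2)$. For continuous choices of the phases
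$\Theta-\theta$ is bounded, so $\Theta(t)/t\to-E_\infty$. With the bounds
on $|z|$, this proves \eqref{upper}, and also \eqref{lower} when
$|z_0|=\e$.

A ground state of norm $n'$ solves \eqref{Et} for some phase if and only if
$n'$ is a zero of
\[
 g(n')=\big|\big(q(\la n'^2),\psi(t)\big)\big|-n' .
\]
On $[\frac12,11]$ we have $g'=-1+O(\la)$, and
$g(n_\infty)=a\,(Q,R)/n_\infty=O(\rho^2)$. So $g$ has exactly one zero
there, at distance $O(\rho^2)$ from $n_\infty$. This gives
$|E(t)-E_\infty|\lesssim\la\rho^2$. \epf

\subsection{Proof of Theorem \ref{T1}(1)}

Let $a_0$ range over $|a_0|\le|\la|\e^{3/2}$. By \eqref{Rsize}, Theorem
\ref{T2}(2) applies to $\psi_0=Q+a_0R+h_0$, with $f_0=a_0R+\eta_0$ and a
larger $A$. For fixed $t$, $m(t)$ is continuous in $a_0$, and the
convergence in \eqref{ninf} is uniform in $a_0$. Hence $n_\infty$ is
continuous in $a_0$. Using \eqref{ninf}, $\br{\Phi,\xi}=0$, \eqref{init}
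and $h_0\perp Q$, we find
\[
 n_\infty^2=\norm{\psi_0}_2^2-\norm{\xi(0)}_2^2+O(\e^2)
 =\norm{Q}_2^2+2a_0(Q,R)+O(\e^2).
\]
At the two endpoints, $2a_0(Q,R)$ has size $\sim\e^{3/2}$ and opposite
signs. So $n_\infty=\norm{Q}_2$ for some $a_0$, and necessarily
$|a_0|\lesssim\la\e^2$. For this value $Q_{E_\infty}=Q$, and Theorem
\ref{T2} gives the assertion. \epf

\section{Radiation dominated solutions}

\subsection{Construction of the solution}

We prove \eqref{rad}. We may assume $\delta>0$. Let $n=\norm{Q}_2$ and
$\chi_1(t)=e^{it\Delta}\chi_\infty$. For $T>0$, let $\psi^T$ be the
solution with $\psi^T(T)=e^{-iET}Q+\chi_1(T)$. It satisfies \eqref{adm}.
Decompose it by \eqref{orth} and put $\xi_1=\xi-\chi_1$. By \eqref{lip} and
\eqref{lin},
\[
 |w(T)-e^{-iET}(n,0)|+\norm{\xi_1(T)}_\cB\lesssim\delta\br{T}^{-3/2}.
\]
Since $i\partial_t\xi_1=H\xi_1+F+V\chi_1$,
\begin{equation}\label{back}
 P_c\xi_1(t)=U(t-T)\xi_1(T)+i\int_t^TU(t-s)(F+V\chi_1)(s)\,ds .
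\end{equation}
Suppose that on an interval $[t_0,T]\subset[0,T]$ we have
\begin{equation}\label{boot2}
 |z|\le\delta^{1/2}\br{t}^{-3/2},\qquad
 \norm{\xi}_4\le\delta^{1/2}\br{t}^{-3/4}.
\end{equation}
These inequalities are strict at $t=T$. By \eqref{F}, \eqref{holder} and
$V\in L^1\cap L^\infty$,
\[
 \norm{F+V\chi_1}_Z\lesssim\delta\br{t}^{-3/2}+\la\ell .
\]
By \eqref{back}, \eqref{Pc}, \eqref{lin} and \eqref{conv}, the number
$S=\sup_{[t_0,T]}\br{t}^{3/2}\ell$ satisfies $S\lesssim\delta+\la S$. So
$S\lesssim\delta$, and the source in \eqref{back} is
$O(\delta\br{s}^{-3/2})$ in $Z$. Applying \eqref{lin} and \eqref{L2} to
\eqref{back}, and using
$\norm{P_d\xi_1}_2\lesssim\ell+\norm{\chi_1}_*$, we get
\begin{equation}\label{r1}
 \ell\lesssim\delta\br{t}^{-3/2},\qquad
 \norm{\xi}_4\lesssim\delta\br{t}^{-3/4},\qquad
 \norm{\xi-\chi_1}_2\lesssim\delta\br{t}^{-1}.
\end{equation}
By \eqref{wdot}, $\dot w=X_0+O(\delta\br{t}^{-3})$, and $X_0$ preserves
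$|y|$ and $|z|$. Integrating from $T$, first the moduli and then
$e^{iEt}y$, we find
\begin{equation}\label{r2}
 |z|+\big||y|-n\big|\lesssim\delta\big(\br{t}^{-2}+\br{T}^{-3/2}\big),\qquad
 |e^{iEt}y-n|\lesssim\delta\big(\br{t}^{-1}+\br{T}^{-1/2}\big).
\end{equation}
For small $\delta$ these bounds strictly improve \eqref{boot2}. They
therefore hold on $[0,T]$.

The $\psi^T$ are bounded in $H^1$ and their time derivatives are bounded in
$H^{-1}$. Along a sequence $T\to\infty$, $\psi^T(t)$ therefore converges
for every $t$, weakly in $H^1$ and strongly in $L^3$ on bounded sets. The
limit $\psi$ solves \eqref{NLS} and satisfies \eqref{adm}. By the weak
continuity of $w(\cdot)$ and the weak lower semicontinuity of norms, $\psi$
satisfies \eqref{r1}, and \eqref{r2} without the terms containing $T$, for
all $t\ge0$. Lemma \ref{Lconv}, with $d\lesssim\delta\br{t}^{-2}$, now
gives
\begin{equation}\label{chi}
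 |a|\lesssim\la\delta\br{t}^{-2},\qquad
 \chi:=e^{i\Theta}h=\Pi\xi+O_\cB(\delta\br{t}^{-2}).
\end{equation}
Together with \eqref{r1} this proves \eqref{rad}. \epf

\subsection{Comparison with the linearized flow}

We prove \eqref{radlin}. Let $\tilde\xi=e^{iEt}\xi$. By \eqref{r2},
$e^{iEt}w=(n,0)+O(\br{t}^{-1})$. Hence \eqref{xi}, \eqref{M} and
\eqref{r1} give
\begin{equation}\label{txi}
 \partial_t\tilde\xi=-i(\cH''(Q)-E)\tilde\xi+O(\br{t}^{-9/4})
 \quad\text{in }L^{4/3}.
\end{equation}
The exponent $9/4$ comes from $|\xi|^2\xi$; all other errors are
$O(\br{t}^{-5/2})$. Let
\[
 Pf=\Pi f-(v,\Re f)u-i(u,\Im f)v
\]
be the projection onto $\Hc(\cL)$, and put $\tilde\eta=P\tilde\xi$. The
range of $D\Phi(n,0)$ contains $iQ$, $u$ and $iv$. So by \eqref{orth} the
numbers $(Q,\Re\tilde\xi)$, $(u,\Im\tilde\xi)$ and $(v,\Re\tilde\xi)$ are
$O(\br{t}^{-5/2})$. That is,
\[
 \tilde\xi\in\tilde\eta+i\R Q+O_\cB(\br{t}^{-5/2}).
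\]
Since $(\cH''(Q)-E)(iQ)=0$, applying $P$ to \eqref{txi} yields
$\partial_t\tilde\eta=\cL\tilde\eta+f$ with
$\norm{f}_{4/3}\lesssim\br{t}^{-9/4}$.

By \cite{KT}, the bound \eqref{disp} implies the following Strichartz
estimate. If $g_t=-i(H-E)g+f_1+f_2$ on an interval containing $T$, then on
that interval
\[
 \norm{P_cg}_{L^\infty L^2\cap L^2L^6}\lesssim
 \norm{g(T)}_2+\norm{f_1}_{L^{8/5}L^{4/3}}+\norm{f_2}_{L^2L^{6/5}} .
\]
On $\Hc(\cL)$, the projection $P_d$ has norm $O(\la)$ in $L^2$ and in
$L^6$, and $\cL+i(H-E)$ has norm $O(\la)$ from $L^6$ to $L^{6/5}$.
Absorbing these terms, we see that solutions of $g_t=\cL g+f_1$ in
$\Hc(\cL)$ obey
\[
 \norm{g}_{L^\infty L^2}\lesssim\norm{g(T)}_2+\norm{f_1}_{L^{8/5}L^{4/3}} .
\]
In particular $e^{t\cL}$ is uniformly bounded on $\Hc(\cL)$. Taking
$g(s)=\tilde\eta(s)-e^{(s-T)\cL}\tilde\eta(T)$ on $[t,T]$, we get
\[
 \norm{\tilde\eta(t)-e^{(t-T)\cL}\tilde\eta(T)}_2
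 \lesssim\Big(\int_t^\infty\br{s}^{-18/5}ds\Big)^{5/8}\lesssim\br{t}^{-13/8}.
\]
So $e^{-T\cL}\tilde\eta(T)$ converges in $L^2$ to some
$h_\infty\in\Hc(\cL)$, and
$\norm{\tilde\eta(t)-e^{t\cL}h_\infty}_2\lesssim\br{t}^{-13/8}$. By
\eqref{chi}, $\chi=e^{-iEt}\tilde\eta+O_\cB(\br{t}^{-2})$. This proves
\eqref{radlin} and completes the proof of Theorem \ref{T1}. \epf

\subsection{Comparison with the free flow}

It remains to justify the correction made in Section 1. Part (a) below
covers the normalization $\chi\perp Q$, which is the one used in
\cite[Section 10]{TY}. Part (b) shows that dropping this normalization does
not help.

\begin{lemma}\label{false}
Let $\chi_\infty\in Y$ with $\int\chi_\infty\ne0$, and let
$\chi_1=e^{it\Delta}\chi_\infty$.

$(a)$ If $\chi(t)\perp Q$ for all $t$, then
$\liminf_{t\to\infty}t^{3/2}\norm{\chi(t)-\chi_1(t)}_2>0$.

$(b)$ Suppose $V$ is not a linear combination of $Q$ and $Q^2$. Then no
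solution of \eqref{NLS} that is bounded in $H^1$ has the form
$[Q+aR]e^{i\Theta}+\chi_1+\chi_2$ with $a=O(t^{-2})$ and
$\norm{\chi_2}_2=o(t^{-3/2})$.
\end{lemma}

For $\la>0$ every $H^1$ solution is bounded in $H^1$. The condition on $V$
excludes at most one $E\in\mathcal I_\la$, since $Q_E$ has exponential
decay rate exactly $|E|^{1/2}$.

\medskip
\pf By the formula for the free propagator, $t^{3/2}\chi_1$ converges
boundedly and pointwise to the constant
$c=(4\pi i)^{-3/2}\int\chi_\infty\neq0$. In case (a) it follows that
$t^{3/2}(Q,\chi_1-\chi)\to c\int Q\ne0$, which proves the claim.

For (b), suppose that $\psi$ is such a solution. Choose a real
$g\in C_c^\infty$ with $(g,Q)=(g,Q^2)=0$ and $(g,V)=1$. The function
$f=\psi-Qe^{i\Theta}$ is bounded in $L^6$, and
$f=ct^{-3/2}+o(t^{-3/2})$ in $L^2(\mathrm{supp}\,g)$. By H\"older's
inequality, $\int|g|(|f|^2+|f|^3)=O(t^{-9/4})$. Using \eqref{NLS}, the
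equation for $Q$ and $\int Hg=1$, we obtain
\[
 i\frac d{dt}(g,\psi)=(Hg,f)+\la\big(gQ^2,\,2f+e^{2i\Theta}\bar f\big)+O(t^{-9/4})
 =ct^{-3/2}+o(t^{-3/2}).
\]
But $(g,\psi)=ct^{-3/2}\int g+o(t^{-3/2})$ changes only by $o(t^{-3/2})$
between the times $t$ and $t+1$. This contradicts $c\ne0$. \epf

\end{document}
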